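\documentclass[reqno,english]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Bubbling for the fractional critical heat equation]{Infinite time bubbling for the fractional critical heat equation: a proof without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Musso, Sire, Wei, Zheng and Zhou on the equation
\[
u_t=-(-\Delta)^su+u^{\frac{n+2s}{n-2s}},\qquad s\in(0,1),\quad n>4s,
\]
in a smooth bounded domain with zero exterior data. If a matrix built from the Green's function is positive definite at $k$ given points, then some positive solution blows up in infinite time exactly at these points, and this behavior persists on a $C^1$ manifold of initial data of codimension $k$. The inner-outer gluing scheme is replaced by a single $L^\infty$ bound for the remainder, which is propagated by means of a linear Liouville theorem.
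\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $s\in(0,1)$, $n>4s$, $p=\frac{n+2s}{n-2s}$, and $\Omega\subset\R^n$ is a bounded domain with smooth boundary. Our subject is the problem
\begin{equation}\label{main}
\begin{cases}
u_t=-(-\Delta)^su+u^p&\text{in }\Omega\times(0,\infty),\\
u=0&\text{in }(\R^n\setminus\Omega)\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\R^n.
\end{cases}
\end{equation}
Here $(-\Delta)^s$ is the fractional Laplacian of $\R^n$, whose quadratic form is
\[
\mathcal E(u)=\frac{C(n,s)}2\iint_{\R^n\times\R^n}\frac{(u(x)-u(x'))^2}{|x-x'|^{n+2s}}\,dx\,dx'.
\]
Small perturbations of a positive datum may change sign near $\partial\Omega$, so we read $u^p$ as $f(u)=|u|^{p-1}u$. Nonnegative data $u_0\not\equiv0$ give solutions which are positive in $\Omega$.

Since $p$ is critical, a global solution can concentrate in the form of the bubbles
\[
U_{\mu,\xi}(x)=\mu^{-\frac{n-2s}2}U\Big(\frac{x-\xi}\mu\Big),\qquad U(y)=\alpha_{n,s}(1+|y|^2)^{-\frac{n-2s}2},
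\]
where $\alpha_{n,s}>0$ is such that $(-\Delta)^sU=U^p$ in $\R^n$. Bubbles interact with each other and with the boundary through the Green's function. Put $\Gamma(x)=\alpha_{n,s}|x|^{2s-n}$. For $y\in\Omega$ let $H(\cdot,y)$ be the bounded solution of
\[
(-\Delta)^sH(\cdot,y)=0\ \text{ in }\Omega,\qquad H(\cdot,y)=\Gamma(\cdot-y)\ \text{ in }\R^n\setminus\Omega,
\]
and let $G(x,y)=\Gamma(x-y)-H(x,y)$. To a $k$-tuple $q=(q_1,\dots,q_k)$ of distinct points of $\Omega$ we attach the matrix
\[
\mathcal G(q)=\left[\begin{matrix}
H(q_1,q_1)&-G(q_1,q_2)&\cdots&-G(q_1,q_k)\\
-G(q_2,q_1)&H(q_2,q_2)&\cdots&-G(q_2,q_k)\\
\vdots&\vdots&\ddots&\vdots\\
-G(q_k,q_1)&-G(q_k,q_2)&\cdots&H(q_k,q_k)
\end{matrix}\right].
\]

For $s=1$, Galaktionov and King \cite{GK} described radial infinite time bubbling in a ball. Cort\'azar, del Pino and Musso \cite{CDM} treated general domains in dimensions $n\ge5$. They constructed a solution bubbling at any $q$ for which the corresponding matrix is positive definite, and showed that it is stable in codimension $k$. See \cite{AD} for $n=3$. The fractional counterpart of \cite{CDM} is the following theorem of Musso, Sire, Wei, Zheng and Zhou \cite[Theorem 1.1]{MSWZZ}. We include the blow-up rate and the regularity of the manifold in the statement.

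\begin{theorem}\label{t:main}
Let $s\in(0,1)$ and $n>4s$, and suppose that $\mathcal G(q)$ is positive definite. There are a datum $u_0\in C^\infty(\R^n)$, positive in $\Omega$ and zero outside, and smooth functions
\[
\xi_j(t)\to q_j,\qquad 0<\mu_j(t)=(\beta_j+o(1))\,t^{-\frac1{n-4s}}\qquad(t\to\infty),
\]
with constants $\beta_j>0$, such that the solution of \eqref{main} is global and
\begin{equation}\label{form}
u(x,t)=\sum_{j=1}^k\Big[U_{\mu_j(t),\xi_j(t)}(x)-\mu_j(t)^{\frac{n-2s}2}H(x,q_j)+\mu_j(t)^{\frac{n-2s}2}\varphi(x,t)\Big].
\end{equation}
The function $\varphi$ is bounded, and it tends to zero as $t\to\infty$, uniformly outside every neighborhood of $\{q_1,\dots,q_k\}$.

Moreover, $u_0$ lies on a $C^1$ submanifold $\mathcal M$ of codimension $k$ of
\[
X=\{u\in C^1(\R^n):u=0\text{ in }\R^n\setminus\Omega\}
\]
such that every solution starting on $\mathcal M$ admits the same description, with its own $\tilde\mu_j,\tilde\xi_j,\tilde\varphi$ and with points $\tilde q_j$ in place of $q_j$. The points $\tilde q_j$ depend continuously on the datum and equal $q_j$ at $u_0$.
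\end{theorem}

The proof in \cite{MSWZZ} uses inner-outer gluing, as do the later constructions \cite{CWZ,CWWY} for the fractional equation in $\R^n$. The ansatz is first corrected by terms which are nonlocal in time. One then solves an outer problem, differentiates its solution with respect to all parameters, builds an inverse for the inner problem in weighted spaces, and closes three nested contraction arguments. For the stability statement \cite{MSWZZ} refers to \cite{CDM}.

The purpose of this paper is to prove the whole of Theorem \ref{t:main} without these steps. We never split or construct the remainder: we let the flow produce it and estimate its supremum. Apart from standard facts listed in Section \ref{s:setup}, we use only that $U$ is a Sobolev extremal \cite{Lieb} and that it is nondegenerate \cite{DDS}. Our argument is by compactness, so it does not give the power rates for the errors in $\mu_j$ and $\xi_j$ which the gluing method yields as a by-product. There are four steps.

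\medskip\noindent
{\bf Step 1. The approximation}. We write $u=W+v$, where $W$ is the sum of $k$ projected bubbles of size $\mu\sim t^{-1/(n-4s)}$, and we fix the parameters by orthogonality conditions. The only norm of $v$ about which we make an assumption is the one in the theorem: $\|v\|_\infty<K\mu^{\frac{n-2s}2}$.

\medskip\noindent
{\bf Step 2. A Liouville theorem}. An ancient solution of the equation linearized at $U$ which decays like a small power of $|y|$ is automatically bounded in $L^2$, because $n>4s$. The spectral theorem then classifies it.

\medskip\noindent
{\bf Step 3. The remainder}. Duhamel's formula turns the bound of Step 1 into spatial decay. By Step 2, the rescaled remainder is then weakly close to a fixed profile plus a multiple of the unstable eigenfunction. This one fact gives the equations for the parameters and for the unstable coefficients, and it improves $K$ to $K-1$.

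\medskip\noindent
{\bf Step 4. The unstable modes}. Brouwer's theorem selects the $k$ unstable coefficients of the datum. An $L^2$ estimate for the difference of two solutions shows that they are unique and depend in a $C^1$ way on the rest of the datum. This gives $\mathcal M$.

\medskip
Several ingredients come from earlier work. The form of the ansatz, the elliptic corrector and the algebraic system for the $\beta_j$ are those of \cite{CDM}; the same corrector appears for $s<1$ in \cite{CWWY}. Blow-up arguments leading to ancient solutions are used for the linear inner problem in \cite{DDW,SWZ,MSWZZ}. The idea of applying compactness and a Liouville theorem to a modulated nonlinear solution goes back to Martel and Merle \cite{MM}. Modulation theory for the critical heat equation with $s=1$, in $\R^n$ with $n\ge7$ and in energy spaces, is developed in \cite{CMR,KM}. The topological selection of unstable modes follows \cite{BK,MZ,CMM}. Step 4 adapts the invariant cone method \cite{BJ}; see \cite{Collot,MMNR} for manifolds obtained from difference estimates in other blow-up problems.

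\section{Construction of the approximation}

\subsection{Setting up the problem}\label{s:setup}
The equation is autonomous, so we prescribe the datum at a large time $t_0$. Set
\[
m=\frac{n-2s}2,\qquad \sigma=\min\{2s,n-4s\},\qquad \mu_0(t)=t^{-\frac1{n-4s}}.
\]
Then $m(p-1)=2s$, $m>s$, $0<\sigma<n-2s$ and $\mu_0^{2m-2s}=1/t$. We write $\jb y=(1+|y|^2)^{1/2}$ and $(g,h)=\int_{\R^n}gh$. Functions on $\Omega$ are extended by zero, and $C_0(\Omega)$ is the space of continuous functions on $\R^n$ which vanish outside $\Omega$, with the supremum norm.

Unless we say otherwise, constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $t$, of $t_0$ and of the solution considered. The symbol $o(1)$ denotes a quantity bounded by a function of $t$ which tends to zero as $t\to\infty$ and which is independent of $t_0$ and of the solution. In particular it is small for all $t\ge t_0$ if $t_0$ is large.

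Let $P_r=e^{-r(-\Delta)^s}$ be the free semigroup and $\mathcal K_r$ its kernel. The Riesz potential $I=\int_0^\infty P_r\,dr$ is the convolution with a positive multiple of $|y|^{2s-n}$, and
\begin{equation}\label{riesz}
I\big(\jb{\cdot}^{-2s-\theta}\big)\asymp\jb\cdot^{-\theta}\qquad\text{for }0<\theta<n-2s.
\end{equation}
Let $A$ be the self-adjoint operator in $L^2(\Omega)$ defined by the form $\mathcal E$ on the functions of $H^s(\R^n)$ which vanish outside $\Omega$. We use the following standard facts.

\begin{itemize}
\item[(F1)] The semigroup $e^{-rA}$ is strongly continuous on $C_0(\Omega)$, and its kernel satisfies $0<\mathcal K_r^\Omega(x,x')\le\mathcal K_r(x-x')$ for $x,x'\in\Omega$. The function $G$ is symmetric and positive. See \cite{BBK,CKS}.
\item[(F2)] $A^{-1}$ is bounded from $L^\infty(\Omega)$ to $C_0(\Omega)$. A bounded continuous function which is $s$-harmonic in $\Omega$ is smooth there, and its modulus is bounded by the supremum of its modulus outside $\Omega$. See \cite{BBK,RS}. In particular $H$ is smooth in $\Omega\times\Omega$, and $y\mapsto H(\cdot,y)$ is smooth with values in $L^\infty(\R^n)$.
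\item[(F3)] For data in $C_0(\Omega)$ the equation $u_t+Au=f(u)$ has a unique mild solution. It exists as long as it stays bounded, and it depends continuously on the datum in the supremum norm on compact time intervals. After the initial time it takes values in $D(A)$ and is $C^1$ in $t$ with values in $L^2$. See \cite[Chapters 4 and 6]{Pazy}.
\end{itemize}
For every $N$ we have
\begin{equation}\label{kernel}
(1+r)^N\mathcal K^\Omega_r(x,x')\le C_N\,\mathcal K_r(x-x'),\qquad x,x'\in\Omega,\ r>0.
\end{equation}
For $r\le2$ this is (F1). For $r\ge2$ we have $\mathcal K_r^\Omega\le e^{-\lambda_1(r-2)}\|\mathcal K_1\|_2^2$, where $\lambda_1>0$ is the first eigenvalue of $A$, while $\mathcal K_r(x-x')\gtrsim r^{-n/(2s)}$.

\subsection{The linearized operator and the corrector}
Let $V=pU^{p-1}\asymp\jb y^{-4s}$ and $L_0=-(-\Delta)^s+V$. By \cite{DDS}, the bounded solutions of $L_0\psi=0$ in $\R^n$ are exactly the linear combinations of
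\[
Z_l=\partial_{y_l}U\quad(1\le l\le n),\qquad Z_{n+1}=mU+y\cdot\nabla U.
\]
We have $|Z_l|\lesssim U$, and $U\in L^2$ since $n>4s$. By the choice of $\sigma$,
\begin{equation}\label{decay}
V+U\lesssim\jb y^{-2s-\sigma}.
\end{equation}

The operator $L_0$ is self-adjoint in $L^2(\R^n)$. Its eigenfunctions lie in every $H^N$, so they are smooth and bounded. By \cite{Lieb}, $U$ minimizes $\mathcal E(g)/\|g\|_{p+1}^2$, and the second variation gives $(L_0g,g)\le0$ whenever $(g,U^p)=0$. On the other hand $(L_0U,U)>0$. Hence the spectrum of $L_0$ in $(0,\infty)$ consists of one simple eigenvalue $\lambda_0$. If $Z_0$ is an eigenfunction with $\|Z_0\|_2=1$, then
\begin{equation}\label{spec}
-\mathcal E(g)+(Vg,g)\le\lambda_0(g,Z_0)^2\qquad\text{for }g\in H^s(\R^n).
\end{equation}
Also $|Z_0|=|\int_0^\infty e^{-\lambda_0r}P_r(VZ_0)\,dr|\lesssim I(V)\lesssim\jb y^{-\sigma}$. The functions $Z_0,\dots,Z_{n+1}$ are pairwise orthogonal, and
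\[
E=\operatorname{span}\{Z_0,\dots,Z_{n+1}\}
\]
is the spectral subspace of $L_0$ for $[0,\infty)$. We fix $\zeta_0,\dots,\zeta_{n+1}\in C_c^\infty(\R^n)$ with $(Z_i,\zeta_l)=\delta_{il}$.

Equations in $\R^n$ are understood weakly. For bounded $\phi$ and $F$, the equation $\phi_\tau+(-\Delta)^s\phi=F$ means that for each $\zeta\in C_c^\infty(\R^n)$ the function $(\phi(\tau),\zeta)$ is Lipschitz, with derivative $(F,\zeta)-(\phi,(-\Delta)^s\zeta)$. By density one may test with functions in $W^{2,1}$, and testing with $P_r\zeta$ gives Duhamel's formula. Suppose that the equation holds for all $\tau\le0$, with $|\phi|\lesssim\jb y^{-\sigma}$ and $|F|\lesssim\jb y^{-2s-\sigma}$. Since $\|P_r\jb\cdot^{-\sigma}\|_\infty\to0$ as $r\to\infty$, we then get
\begin{equation}\label{ancient}
\phi(\tau)=\int_0^\infty P_rF(\tau-r)\,dr.
\end{equation}

\begin{lemma}\label{l:ell}
Let $|g|\lesssim\jb y^{-2s-\sigma}$. The equation $L_0\psi=g$ has a solution with $|\psi|\lesssim\jb y^{-\sigma}$ if and only if $(g,Z_l)=0$ for $1\le l\le n+1$. Such a solution is continuous.
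\end{lemma}
\begin{proof}
Put $\mathcal T\psi=I(V\psi)$. By \eqref{riesz} and \eqref{decay}, $\mathcal T$ maps the unit ball of $L^\infty$ to an equicontinuous family bounded by $C\jb y^{-\sigma}$. Likewise $Ig$ is continuous and $O(\jb y^{-\sigma})$. In view of \eqref{ancient}, our problem is thus equivalent to $(1-\mathcal T)\psi=-Ig$ in the space of continuous functions vanishing at infinity, where $\mathcal T$ is compact. The kernel of $1-\mathcal T$ is spanned by $Z_1,\dots,Z_{n+1}$, so its range has codimension $n+1$. The independent functionals $(\cdot,VZ_l)$ vanish on the range, because $(\mathcal T\psi,VZ_l)=(V\psi,\mathcal TZ_l)=(\psi,VZ_l)$. Hence the range is their common kernel. Finally $(Ig,VZ_l)=(g,Z_l)$.
\end{proof}

Integration by parts gives $(V,Z_{n+1})=(mp-n)\int U^p=-m\int U^p$. By Lemma \ref{l:ell} and parity, there is a continuous function $\Phi$ with
\begin{equation}\label{Phi}
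L_0\Phi=V+\kappa Z_{n+1},\qquad|\Phi|\lesssim\jb y^{-\sigma},\qquad\text{where }\kappa=\frac{m\int U^p}{\int Z_{n+1}^2}>0.
\end{equation}
Adding an element of the kernel, we arrange that $(\Phi,\zeta_l)=0$ for $1\le l\le n+1$.

\subsection{The approximation and its error}
We first fix positive numbers $\beta_j$ with
\begin{equation}\label{beta}
(n-4s)\,\kappa\,\beta_j^{m-2s}\sum_{i=1}^k\mathcal G_{ji}(q)\beta_i^m=1,\qquad j=1,\dots,k.
\end{equation}
To find them, minimize $\frac12(n-4s)\kappa\,\vartheta\cdot\mathcal G(q)\vartheta-\frac m{2s}\sum_j\vartheta_j^{2s/m}$ over $\vartheta\in[0,\infty)^k$. A minimizer exists since $\mathcal G(q)$ is positive definite and $2s/m<2$. The off-diagonal entries of $\mathcal G(q)$ are negative, so raising a zero component to a small $\epsilon$ changes the function by at most $C\epsilon^2-\frac m{2s}\epsilon^{2s/m}<0$. Thus all $\vartheta_j$ are positive, and $\beta_j=\vartheta_j^{1/m}$ solves \eqref{beta}.

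Fix $\delta>0$ so small that the balls $B_{4\delta}(q_j)$ are disjoint and contained in $\Omega$, and
\begin{equation}\label{delta}
H(x,x')\le\tfrac14\alpha_{n,s}(5\delta)^{-2m}\qquad\text{for }x,x'\in B_{3\delta}(q_j).
\end{equation}
Choose smooth functions $\chi_0,\dots,\chi_k\ge0$ on $\R^n$ with $\sum_{j=0}^k\chi_j^2=1$ such that, for $j\ge1$, $\chi_j$ is supported in $B_{3\delta}(q_j)$ and equals $1$ on $B_{2\delta}(q_j)$. Unless indicated, $j$ runs from $1$ to $k$.

We call $\pi=(\xi,\mu)\in\R^{nk}\times(0,\infty)^k$ \emph{admissible} at time $t$ if
\[
|\xi-q|<\delta\quad\text{and}\quad|\log(b_j/\beta_j)|<1\ \text{ for all }j,\qquad\text{where }b_j=\frac{\mu_j}{\mu_0(t)}.
\]
For such $\pi$ we set
\[
y_j=\frac{x-\xi_j}{\mu_j},\quad U_j=U_{\mu_j,\xi_j},\quad W_j=A^{-1}U_j^p,\quad W_\pi=\sum_jW_j,\quad\gamma_j=\sum_i\mathcal G_{ji}(\xi)b_i^m.
\]
From the formula for $U$ we have $U_j\gtrsim\mu_0^m$ in $\Omega$, $U_j\lesssim\mu_0^m$ outside $B_{2\delta}(q_j)$, and
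\begin{equation}\label{dU}
\partial_{(\xi_j,\mu_j)}U_j=-\mu_j^{-m-1}(Z_1,\dots,Z_{n+1})(y_j),\qquad\mu_0|\partial_\pi U_j|+\mu_0^2|\partial^2_\pi U_j|\lesssim U_j.
\end{equation}
Let $M$ be an upper bound for $\|\gamma_j\Phi+aZ_0\|_\infty$ over all admissible $\pi$, all $j$ and all $|a|\le2$. It can be taken independent of $t$. We fix once and for all
\[
K=M+2.
\]

\begin{lemma}\label{l:app}
Let $\pi$ be admissible at a large time $t$. Then
\begin{equation}\label{proj}
\|W_j-U_j+\mu_j^mH(\cdot,\xi_j)\|_\infty\lesssim\mu_0^{m+2}.
\end{equation}
For every fixed $R$ we have, in the region $|y_j|\le R$,
\begin{equation}\label{near}
W_\pi=U_j-\mu_0^m(\gamma_j+o(1)),\qquad|\partial_\pi(W_\pi-U_j)|\lesssim\mu_0^{m-1}.
\end{equation}
If $\|v\|_\infty\le K\mu_0^m$, then in $\Omega$
\begin{equation}\label{error}
\Big|f(W_\pi+v)-\sum_jU_j^p\Big|+\frac{\mu_0}t|\partial_\pi W_\pi|\lesssim\mu_0^{m-2s}\sum_j\jb{y_j}^{-2s-\sigma}.
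\end{equation}
\end{lemma}
\begin{proof}
The function $U_j-W_j$ is $s$-harmonic in $\Omega$. Outside $\Omega$ it equals $U_j$, and outside $B_{2\delta}(q_j)$ we have $U_j=\mu_j^m\Gamma(\cdot-\xi_j)+O(\mu_0^{m+2})$. So (F2) gives \eqref{proj}, and in the same way $|\partial_\pi(U_j-W_j)|\lesssim\mu_0^{m-1}$. In particular $W_i=\mu_i^mG(\cdot,\xi_i)+O(\mu_0^{m+2})$ near $\xi_j$ for $i\ne j$, and \eqref{near} follows.

Given $x\in\Omega$, choose $j$ with $U_j(x)$ maximal. At $x$ we have $U_i\lesssim\mu_0^m\lesssim U_j$ for $i\ne j$, and $W_\pi+v=U_j+O(\mu_0^m)$. Hence the first term in \eqref{error} is $O(\mu_0^mU_j^{p-1})$ and the second is $O(U_j/t)$. We conclude by \eqref{decay} and $1/t=\mu_0^{2m-2s}$.
\end{proof}

\section{The linear theory}

The following Liouville theorem is all that we need to know about the linearized flow in $\R^n$.

\begin{prop}\label{p:liou}
Let $c_1,\dots,c_{n+1}\in L^\infty(-\infty,0)$, and let $\phi$ satisfy
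\begin{equation}\label{limit}
\phi_\tau=L_0\phi+\sum_{l=1}^{n+1}c_l(\tau)Z_l,\qquad|\phi|\lesssim\jb y^{-\sigma}\qquad\text{in }\R^n\times(-\infty,0].
\end{equation}
Then $\phi(0)\in E$.
\end{prop}
\begin{proof}
Suppose first that all $c_l$ vanish. By \eqref{ancient} with $F=V\phi$ and by \eqref{riesz}, a bound $|\phi|\lesssim\jb y^{-\theta}$ implies $|\phi|\lesssim\jb y^{-\theta'}$ whenever $0<\theta'\le\theta+2s$ and $\theta'<n-2s$. Since $n-2s>n/2$, after finitely many steps we find that $\phi(\tau)$ is bounded in $L^2$. Duhamel's formula now shows that $\phi(0)=e^{rL_0}\phi(-r)$ for all $r>0$. For $\epsilon>0$, the spectral projection of $\phi(0)$ to $(-\infty,-\epsilon]$ therefore has norm at most $Ce^{-\epsilon r}$ for all $r$, and so it vanishes. Hence $\phi(0)\in E$.

In general we apply the first case, for each $h>0$, to
\[
\phi(\tau)-\phi(\tau-h)-\sum_{l=1}^{n+1}Z_l\int_{\tau-h}^\tau c_l.
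\]
We get $\phi(-h)\in\phi(0)+E$ for all $h>0$. Since $L_0E\subset E$, integration of \eqref{limit} over $(-1,0)$ gives $L_0\phi(0)=\sum_{l=0}^{n+1}d_lZ_l$ for some numbers $d_l$. Then $\psi=\phi(0)-d_0\lambda_0^{-1}Z_0$ solves $L_0\psi=\sum_{l\ge1}d_lZ_l$ and is $O(\jb y^{-\sigma})$. Lemma \ref{l:ell} forces $d_l=0$ for $l\ge1$. Thus $L_0\psi=0$, and $\phi(0)\in E$.
\end{proof}

\section{The remainder}

\subsection{Choice of the parameters}
Given $u\in C_0(\Omega)$ and $\pi$ admissible at time $t$, we put
\begin{equation}\label{phi}
v=u-W_\pi,\qquad\phi_j(y)=\mu_0^{-m}v(\xi_j+\mu_jy)-\gamma_j\Phi(y),\qquad a_j=(\phi_j,\zeta_0).
\end{equation}
Let $\mathcal O$ be the set of pairs $(t,u)$, with $t$ larger than a fixed large constant, for which there is an admissible $\pi$ such that
\begin{equation}\label{O}
\|v\|_\infty<K\mu_0^m,\qquad|a|_\infty<2,\qquad(\phi_j,\zeta_l)=0\quad(1\le j\le k,\ 1\le l\le n+1).
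\end{equation}

\begin{lemma}\label{l:mod}
The set $\mathcal O$ is open in $\R\times C_0(\Omega)$, and $\pi$ is unique and continuous on $\mathcal O$. Along a solution with $(t,u(t))\in\mathcal O$, the function $\pi(t)$ is $C^1$ after the initial time.
\end{lemma}
\begin{proof}
The orthogonality conditions in \eqref{O} say that
\[
J_{jl}(\pi):=\mu_0^{m+1-n}\int(u-W_\pi)\,\zeta_l(y_j)\,dx=0.
\]
By \eqref{dU} and \eqref{near}, wherever $\|u-W_\pi\|_\infty=o(\mu_0^{-m})$, the matrix $\partial_\pi J$ differs by $o(1)$ from the diagonal matrix with entries $b_j^{n-m-1}$.

Suppose that $\pi$ and $\pi'$ both satisfy \eqref{O}. Then the corresponding bubbles satisfy $|U_j-U_j'|\lesssim\mu_0^m$ in $B_{2\delta}(q_j)$. Comparing first their maxima and then their values at $\xi_j$, we get $|\pi-\pi'|=o(\mu_0)$. On the segment from $\pi$ to $\pi'$ the matrix $\partial_\pi J$ is therefore within $o(1)$ of a single diagonal matrix with entries $\asymp1$, and so $\pi=\pi'$. The other assertions follow from the implicit function theorem and (F3).
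\end{proof}

\begin{definition}
A function $u_0\in C_0(\Omega)$ is \emph{prepared} at time $t_0$ if $(t_0,u_0)\in\mathcal O$ and, at this time, $|\xi-q|<2\mu_0$, $|\log(b_j/\beta_j)|<\frac12$ for all $j$, and
\begin{equation}\label{prep}
\Big\|v-\mu_0^m\sum_j\chi_j\,(\gamma_j\Phi+a_jZ_0)(y_j)\Big\|_\infty<\mu_0^{m+\sigma}.
\end{equation}
\end{definition}

By Lemma \ref{l:mod}, the prepared data form an open subset of $C_0(\Omega)$. In the rest of this section $t_0$ is large, $u$ is a solution with $u(t_0)$ prepared, and $[t_0,T)$ is the maximal interval on which $u$ exists and $(t,u(t))\in\mathcal O$. All estimates refer to this interval.

\subsection{Estimating the remainder}
The remainder solves
\begin{equation}\label{eqv}
v_t+Av=F,\qquad F=f(W_\pi+v)-\sum_jU_j^p-\dot\pi\cdot\partial_\pi W_\pi.
\end{equation}
We define $c_j=(c_{j1},\dots,c_{j,n+1})$ by
\begin{equation}\label{c}
c_j=b_j^{2s-m}\,\frac t{\mu_j}\,(\dot\xi_j,\dot\mu_j)+(0,\kappa\gamma_j).
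\end{equation}

\begin{lemma}\label{l:basic}
We have $|c|\lesssim1$, $|\dot\pi|\lesssim\mu_0/t$ and $\|F\|_{L^\infty(\Omega)}\lesssim\mu_0^{m-2s}$. For every fixed $\zeta\in C_c^\infty(\R^n)$,
\begin{equation}\label{weak}
\mu_j^{2s}\frac d{dt}(\phi_j,\zeta)=(\phi_j,L_0\zeta)+\sum_{l=1}^{n+1}c_{jl}(Z_l,\zeta)+o(1).
\end{equation}
Moreover
\begin{equation}\label{weight}
|v|\lesssim\mu_0^m\sum_j\jb{y_j}^{-\sigma}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{c}, $|\dot\pi|\lesssim(1+|c|)\mu_0/t$. For large $t$ the function $\zeta(y_j)$ is supported in $\Omega$. We apply $\mu_j^{2s}\frac d{dt}$ to
\[
(\phi_j+\gamma_j\Phi,\zeta)=\mu_0^{-m}\mu_j^{-n}\int v\,\zeta(y_j)\,dx.
\]
When the derivative falls on $\gamma_j$, on $\mu_0^{-m}\mu_j^{-n}$ or on $\zeta(y_j)$, the result is $O(\mu_0^{2s}t^{-1}(1+|c|))$. When it falls on $v$, we use \eqref{eqv}. The term $-Av$ gives $-(\phi_j+\gamma_j\Phi,(-\Delta)^s\zeta)$, since $v$ vanishes outside $\Omega$. On the support of $\zeta(y_j)$ we have $U_j\asymp\mu_0^{-m}$, so \eqref{dU} and \eqref{near} give
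\[
\mu_j^{2s}\mu_0^{-m}F=V(\phi_j+\gamma_j\Phi-\gamma_j)+\sum_lc_{jl}Z_l-\kappa\gamma_jZ_{n+1}+o(1)(1+|c|).
\]
The terms containing $\gamma_j$ cancel by \eqref{Phi}. This proves \eqref{weak} with error $o(1)(1+|c|)$. For $\zeta=\zeta_l$ with $l\ge1$ the left side vanishes. Since $\phi_j$ is bounded and $L_0\zeta_l\in L^1$, we get $|c|\lesssim1$. Hence $|\dot\pi|\lesssim\mu_0/t$, and \eqref{weak} holds as stated.

By \eqref{error} we now have $|F(t)|\lesssim\rho_t\lesssim\mu_0^{m-2s}$ in $\Omega$, where
\[
\rho_t(x)=\mu_0(t)^{m+\sigma}\sum_j\big(\mu_0(t)+|x-\xi_j(t)|\big)^{-2s-\sigma}.
\]
By \eqref{riesz}, $I\rho_t\asymp\mu_0^m\sum_j\jb{y_j}^{-\sigma}$. Since $\mu_0^\sigma\lesssim\jb{y_j}^{-\sigma}$ in $\Omega$, condition \eqref{prep} gives $|v(t_0)|\lesssim I\rho_{t_0}$. For $t_0\le t'\le t$ we have $|\xi(t)-\xi(t')|\lesssim\mu_0(t')$, so that $\mu_0(t)+|x-\xi_j(t)|\lesssim\mu_0(t')+|x-\xi_j(t')|$. With $N=\frac{m+\sigma}{n-4s}$ it follows that
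\[
\rho_{t'}\lesssim(t/t')^N\rho_t\le(1+t-t')^N\rho_t\qquad\text{in }\R^n.
\]
Duhamel's formula for \eqref{eqv} and the kernel bound \eqref{kernel} yield
\[
|v(t)|\lesssim P_{t-t_0}I\rho_t+\int_0^{t-t_0}P_r\rho_t\,dr=I\rho_t,
\]
which is \eqref{weight}.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{p:key}
For every $\zeta\in L^1(\R^n)$, uniformly on compact subsets of $L^1(\R^n)$,
\begin{equation}\label{conv}
(\phi_j-a_jZ_0,\zeta)=o(1).
\end{equation}
Consequently
\begin{equation}\label{ode}
\dot\xi_j=o(1)\frac{\mu_0}t,\qquad t\frac{\dot\mu_j}{\mu_j}=-\kappa b_j^{m-2s}\gamma_j+o(1),\qquad\mu_j^{2s}\dot a_j=\lambda_0a_j+o(1),
\end{equation}
and, if $t_0$ is large,
\begin{equation}\label{improve}
\|v\|_\infty\le(K-1)\mu_0^m.
\end{equation}
\end{prop}
\begin{proof}
{\it Proof of \eqref{conv}}. The functions $\phi_j-a_jZ_0$ are uniformly bounded, so it suffices to treat a single $\zeta$. Take any sequence of solutions as above, with initial times $t_{0,\nu}$, and any times $t_\nu\to\infty$ in their intervals $[t_{0,\nu},T_\nu)$. We must show that $\phi_j-a_jZ_0$, evaluated at $t_\nu$, tends to zero weakly-$*$ in $L^\infty$ along a subsequence.

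Let $\phi^\nu(\tau)$ and $c^\nu(\tau)$ be the values of $\phi_j$ and $c_j$ at time $t_\nu+\mu_j(t_\nu)^{2s}\tau$. They are defined for $\tau_\nu\le\tau\le0$, where $\tau_\nu$ corresponds to the initial time. On bounded intervals of $\tau$ the ratio $\mu_j/\mu_j(t_\nu)$ tends to $1$. Hence, for each $\zeta\in C_c^\infty$, \eqref{weak} gives
\begin{equation}\label{weaknu}
\frac d{d\tau}(\phi^\nu,\zeta)-(\phi^\nu,L_0\zeta)-\sum_lc^\nu_l(Z_l,\zeta)\to0
\end{equation}
uniformly on such intervals. Along a subsequence, either $\tau_\nu\to-\infty$ or $\tau_\nu$ is bounded. In the second case we set
\[
\phi^\nu(\tau)=e^{\lambda_0(\tau-\tau_\nu)}\phi^\nu(\tau_\nu),\qquad c^\nu(\tau)=0\qquad\text{for }\tau<\tau_\nu.
\]
In this case $t_{0,\nu}\to\infty$, and by \eqref{prep} the difference $\phi^\nu(\tau_\nu)-a_j(t_{0,\nu})Z_0$ tends to zero boundedly and locally uniformly. As $L_0Z_0=\lambda_0Z_0$, \eqref{weaknu} remains true for $\tau<\tau_\nu$.

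In both cases the $\phi^\nu$ and $c^\nu$ are uniformly bounded, and the functions $(\phi^\nu,\zeta)$ are equi-Lipschitz on bounded intervals. By a diagonal argument we may assume that $\phi^\nu(\tau)\to\phi(\tau)$ weakly-$*$ for every $\tau\le0$, and that $c^\nu$ converges weakly-$*$. By \eqref{weaknu} and \eqref{weight} the limit satisfies \eqref{limit}; note that $|y_i|\to\infty$ for $i\neq j$ when $y_j$ is fixed. Proposition \ref{p:liou} gives $\phi(0)\in E$. Since $(\phi(0),\zeta_l)=0$ for $l\ge1$ and $(\phi(0),\zeta_0)=\lim a_j(t_\nu)$, we obtain $\phi(0)=\lim a_j(t_\nu)Z_0$, as required.

\smallskip
{\it Proof of \eqref{ode}}. By \eqref{conv}, $(\phi_j,L_0\zeta_l)=\lambda_0a_j\delta_{0l}+o(1)$. We insert this in \eqref{weak}. For $l\ge1$ we get $c_{jl}=o(1)$, which gives the first two equations. For $l=0$ we get the third.

\smallskip
{\it Proof of \eqref{improve}}. By \eqref{weight} there is a constant $R$ such that $|v(x,t)|\le\mu_0^m$ if $|y_j|\ge R$ for all $j$. So let $|y_j|\le R$ for some $j$. Fix a small $h>0$, and put $t'=\max\{t_0,t-h\mu_0(t)^{2s}\}$ and $r=t-t'$. Then $\mu_0(t')=(1+o(1))\mu_0(t)$, and the bound for $F$ gives
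\[
|v(x,t)|\le|e^{-rA}v(t')|(x)+Ch\mu_0^m
\]
with $C$ independent of $h$. We claim that the first term is at most $(M+o(1))\mu_0^m$. If $t'=t_0$, this follows from \eqref{prep}. Otherwise $r=h\mu_0(t)^{2s}$. By (F1), and since $\chi_j(x)=1$,
\[
|e^{-rA}v(t')-P_rv(t')|(x)\le\|v(t')\|_\infty\big(1-e^{-rA}\chi_j(x)\big)=o(1)\mu_0^m.
\]
By scaling,
\[
\mu_0(t')^{-m}P_rv(t')(x)=\big(\phi_j(t')+\gamma_j(t')\Phi,\ \mathcal K_{h'}(y'-\cdot)\big),
\]
where $h'=r\mu_j(t')^{-2s}\asymp h$ and $y'=(x-\xi_j(t'))/\mu_j(t')$ satisfies $|y'|\le R+1$. These kernels have integral $1$ and lie in a compact subset of $L^1$. By \eqref{conv} and the definition of $M$, the right side is at most $M+o(1)$ in modulus. The claim is proved. We choose $h$ with $Ch\le\frac12$ and then $t_0$ large, and obtain $|v|\le(M+1)\mu_0^m$.
\end{proof}

\subsection{The equations for the parameters}
We say that $u$ is \emph{trapped} if $T=\infty$ and $|a(t)|_\infty<\frac12$ for all $t\ge t_0$.

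\begin{prop}\label{p:trap}
Let $t_0$ be large. If $|a|_\infty<\frac12$ on $[t_0,T)$, then $u$ is trapped. For a trapped solution $\tilde q=\lim_{t\to\infty}\xi(t)$ exists,
\begin{equation}\label{drift}
|\xi(t)-\tilde q|\le\tfrac12\mu_0(t)\qquad\text{for }t\ge t_0,
\end{equation}
and each $b_j(t)$ has a positive limit, which is $\beta_j$ if $\tilde q=q$.
\end{prop}
\begin{proof}
The first equation in \eqref{ode} gives $|\xi(t)-\xi(t')|\le\frac12\mu_0(t')$ for $t'\le t$. Thus $|\xi-q|\le3\mu_0(t_0)$ on $[t_0,T)$, and if $T=\infty$ we get the limit $\tilde q$ and \eqref{drift}.

Let $\ell_j=\log(b_j/\beta_j)$. The second equation in \eqref{ode} reads
\[
t\dot\ell_j=\frac1{n-4s}-\kappa b_j^{m-2s}\sum_i\mathcal G_{ji}(q)b_i^m+O(|\xi-q|)+o(1).
\]
If $\ell_j=\max_i\ell_i$, then $b_i\le e^{\ell_j}\beta_i$ for all $i$, with equality for $i=j$. The off-diagonal entries of $\mathcal G(q)$ are negative, so by \eqref{beta} the first two terms add up to at most $(1-e^{(n-4s)\ell_j})/(n-4s)$. If $\ell_j=\min_i\ell_i$, the opposite inequality holds. Hence for some constant $c_*>0$ and almost every $t$,
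\begin{equation}\label{ell}
t\frac d{dt}|\ell|_\infty\le-c_*|\ell|_\infty+O(|\xi-q|)+o(1).
\end{equation}
For large $t_0$ it follows that $|\ell|_\infty\le\frac12$ on $[t_0,T)$.

Suppose that $|a|_\infty<\frac12$ on $[t_0,T)$ and $T<\infty$. Then $u$ is bounded, so it exists beyond $T$. Also $\pi(t)$ has a limit as $t\to T$, since $\dot\pi$ is bounded. By the bounds just proved and by \eqref{improve}, this limit is admissible and satisfies \eqref{O}. So $(T,u(T))\in\mathcal O$, which contradicts the maximality of $T$.

Finally, let $u$ be trapped. Since $\tilde q$ is close to $q$, the matrix $\mathcal G(\tilde q)$ is positive definite, and \eqref{beta} with $\tilde q$ in place of $q$ has a positive solution $\tilde\beta$. We take $\tilde\beta=\beta$ if $\tilde q=q$. Inequality \eqref{ell} holds equally with $(\tilde q,\tilde\beta)$ in place of $(q,\beta)$, and its error terms then tend to zero. Therefore $b(t)\to\tilde\beta$.
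\end{proof}

\section{The unstable modes}

\subsection{The difference of two solutions}
Let $\varepsilon>0$ be small. Choose $Y\in C_c^\infty(\R^n)$ with $\|Y\|_2=1$ and $\|Y-Z_0\|_2+\|L_0Y-\lambda_0Y\|_2\le\varepsilon$. Let $u$ be a trapped solution, with parameters $\pi(t)$. For large $t_0$ the functions $Y_j=\mu_j^{-n/2}Y(y_j)$ are supported in $B_{2\delta}(q_j)$ and orthonormal. For $w\in L^2(\Omega)$ we put
\[
\omega_j=(w,Y_j),\qquad Q_t(w)=2|\omega|^2-\|w\|_2^2,
\]
so that $|Q_t(w)|\le\|w\|_2^2$. Fix $c_0>0$ such that $\lambda_0b_j^{-2s}\ge c_0$ for all admissible parameters, and let
\[
\Theta(t)=\exp\Big(\frac{c_0}4\int_{t_0}^t\mu_0^{-2s}\Big).
\]

\begin{lemma}\label{l:cone}
Let $\varepsilon$ be small and $t_0$ large, depending on $\varepsilon$. Suppose that on an interval $[t_1,t_2]\subset[t_0,\infty)$
\begin{equation}\label{pot}
w_t+Aw=\mathcal Vw,\qquad\Big\|\mathcal V-\sum_jpU_j^{p-1}\Big\|_{L^\infty(\Omega)}\le\varepsilon\mu_0^{-2s}.
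\end{equation}
Then $\Theta(t)^{-4}Q_t(w(t))$ is nondecreasing on $[t_1,t_2]$. If $Q_{t_2}(w(t_2))\le0$, then $\|w(t_2)\|_2\le\sqrt2\,\Theta(t_2)\|w(t_1)\|_2$.
\end{lemma}
\begin{proof}
Constants denoted by $C$ or $O(\cdot)$ are independent of $\varepsilon$. We have $\|\partial_tY_j\|_2\le C_\varepsilon/t$, so for large $t_0$
\[
\|\partial_tY_j-AY_j+\mathcal VY_j-\lambda_0\mu_j^{-2s}Y_j\|_{L^2(\Omega)}\le C\varepsilon\mu_0^{-2s}.
\]
With $\Sigma=\sum_j\lambda_0\mu_j^{-2s}\omega_j^2$ this gives
\begin{equation}\label{cone1}
\frac12\frac d{dt}|\omega|^2=\Sigma+O(\varepsilon\mu_0^{-2s}\|w\|_2^2).
\end{equation}
Next we use the usual localization identity
\begin{multline*}
\sum_{j=0}^k\big((\chi_jw)(x)-(\chi_jw)(x')\big)^2\\
=(w(x)-w(x'))^2+w(x)w(x')\sum_{j=0}^k(\chi_j(x)-\chi_j(x'))^2.
\end{multline*}
It implies $\mathcal E(w)\ge\sum_{j=1}^k\mathcal E(\chi_jw)-C\|w\|_2^2$. Since $(1-\chi_j^2)U_j^{p-1}$ is bounded,
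\[
\frac12\frac d{dt}\|w\|_2^2\le\sum_j\Big[-\mathcal E(\chi_jw)+\int pU_j^{p-1}(\chi_jw)^2\Big]+(C+\varepsilon\mu_0^{-2s})\|w\|_2^2.
\]
We apply \eqref{spec}, rescaled, to each $\chi_jw$. As $(\chi_jw,\mu_j^{-n/2}Z_0(y_j))=\omega_j+O(\varepsilon\|w\|_2)$, we get
\begin{equation}\label{cone2}
\frac12\frac d{dt}\|w\|_2^2\le\Sigma+C\varepsilon\mu_0^{-2s}\|w\|_2^2.
\end{equation}
Now $\Sigma\ge c_0\mu_0^{-2s}|\omega|^2$. For small $\varepsilon$, \eqref{cone1} and \eqref{cone2} therefore yield
\[
\frac d{dt}Q_t(w)\ge c_0\mu_0^{-2s}Q_t(w),\qquad\frac d{dt}\big(\|w\|_2^2-|\omega|^2\big)\le\frac{c_0}4\mu_0^{-2s}\|w\|_2^2.
\]
The first inequality is the monotonicity. If $Q_{t_2}(w(t_2))\le0$, it shows that $Q_t(w)\le0$, that is $\|w\|_2^2\le2(\|w\|_2^2-|\omega|^2)$, on all of $[t_1,t_2]$. The second inequality and Gronwall's lemma finish the proof.
\end{proof}

Let $\tilde u$ be a second trapped solution with the same initial time, and let $\tilde\pi$ be its parameters. We put
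\[
w=\tilde u-u,\qquad\mathcal V=\int_0^1f'(u+\theta w)\,d\theta,\qquad d(t)=\frac{|\tilde\pi(t)-\pi(t)|}{\mu_0(t)}.
\]

\begin{lemma}\label{l:diff}
Let $\varepsilon$ be small, then $\eta\in(0,1)$ small, and then $t_0$ large. Then \eqref{pot} holds at every time at which $d\le\eta$, and $Q_t(w(t))\le0$ at every time at which $d<\eta$.
\end{lemma}
\begin{proof}
If $d\le\eta$, then $|u+\theta w-\sum_jU_j|\lesssim(\eta+\mu_0^{2m})\mu_0^{-m}$ by \eqref{dU}, \eqref{proj} and \eqref{O}. At each point all the $U_j$ but at most one are $O(\mu_0^m)$. Since $f'$ is homogeneous of degree $2s/m$ and uniformly continuous on bounded sets, \eqref{pot} follows.

Suppose that $d(t_1)<\eta$ and $Q_{t_1}(w(t_1))>0$. By Lemma \ref{l:cone}, $Q_t(w)$ increases as long as $d\le\eta$. But $Q_t(w)\le\|w\|_2^2\lesssim\mu_0^{2s}\to0$. Hence there is a first time $t_2>t_1$ with $d(t_2)=\eta$, and $Q_{t_2}(w(t_2))>0$. At this time Taylor's formula, \eqref{dU} and $\|U_j\|_2\asymp\mu_0^s$ give
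\[
\mu_0^{-s}w=\sum_j\sum_{l=1}^{n+1}\theta_{jl}\,\mu_j^{-n/2}Z_l(y_j)+O(\eta^2+\mu_0^{m-s})\quad\text{in }L^2(\Omega),
\]
with coefficients satisfying $\max_{j,l}|\theta_{jl}|\asymp\eta$. The Gram matrix of the functions $\mu_j^{-n/2}Z_l(y_j)$ in $L^2(\Omega)$ is $\operatorname{diag}(\|Z_l\|_2^2)+o(1)$. Their products with the $Y_i$ are $O(\varepsilon)+o(1)$, because $(Z_l,Z_0)=0$ for $l\geq1$. Since $m>s$, for large $t_0$ we obtain
\[
\|w\|_2\gtrsim\eta\mu_0^s,\qquad|\omega|\lesssim(\varepsilon+\eta)\eta\mu_0^s,
\]
with constants independent of $\varepsilon$ and $\eta$. Thus $Q_{t_2}(w(t_2))<0$, a contradiction.
\end{proof}

\subsection{Choice of the unstable coefficients}
We now fix $\varepsilon$, $\eta$ and a sufficiently large $t_0$. Let $\mathcal Z=\{z\in\R^{nk}:|z-q|\le\mu_0(t_0)\}$. For $z\in\mathcal Z$ and $\alpha\in[-1,1]^k$ we define, with $t=t_0$ and $\pi=\pi_z:=(z,\mu_0(t_0)\beta)$,
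\[
D(z,\alpha)=W_{\pi_z}+\mu_0^m\sum_j\chi_j\gamma_j\Phi(y_j)+\alpha\cdot e,\qquad e_j=\mu_0^m\chi_jZ_0(y_j)\in C_c^\infty(\Omega).
\]
The corresponding $\phi_j$ equals $\alpha_jZ_0$ on the supports of the $\zeta_l$. Hence $D(z,\alpha)$ is prepared, with parameters $\pi_z$ and with $a=\alpha$. These data form a compact subset of $C_0(\Omega)$. So there is an open ball $\mathcal B$ about $0$ in $C_0(\Omega)$ such that, for all $g\in\mathcal B$ and all $z,\alpha$, the datum $D(z,\alpha)+g$ is prepared and satisfies
\begin{equation}\label{close}
|a-\alpha|_\infty<\tfrac14,\qquad|\pi-\pi_z|<\tfrac12\eta\mu_0(t_0).
\end{equation}
For $g=0$, a multiple of $e_j$ is within $\varepsilon$ of $Y_j$ in $L^2$. Shrinking $\mathcal B$, we may assume that it is within $2\varepsilon$ for all $g\in\mathcal B$. As $\varepsilon$ is small, the form $Q_{t_0}$ attached to any of these data satisfies
\begin{equation}\label{Qe}
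Q_{t_0}(\alpha'\cdot e)\ge\tfrac12\|\alpha'\cdot e\|_2^2\qquad\text{for all }\alpha'\in\R^k.
\end{equation}

\begin{prop}\label{p:graph}
For every $(z,g)\in\mathcal Z\times\mathcal B$ there is exactly one $\alpha=\alpha(z,g)\in[-1,1]^k$ such that the solution with $u(t_0)=D(z,\alpha)+g$ is trapped. The map $\alpha(z,g)$ is continuous, and it is $C^1$ in $g$ for each fixed $z$. The limit points $\tilde q(z,g)$ of this solution are continuous in $(z,g)$, and $|\tilde q(z,g)-z|\le\mu_0(t_0)$.
\end{prop}
\begin{proof}
In this proof constants may depend on $t_0$.

{\bf Step 1}. Existence. By Proposition \ref{p:trap}, a solution which is not trapped has a first time $T_e\in[t_0,T)$ at which $|a|_\infty\ge\frac12$. By \eqref{ode}, $|a_j|$ is strictly increasing whenever $|a_j|\ge\frac14$, so $|a|_\infty>\frac12$ immediately after $T_e$. By (F3) and Lemma \ref{l:mod} it follows that the triples $(z,g,\alpha)$ giving solutions which are not trapped form a relatively open set, on which $T_e$ is continuous.

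Fix $(z,g)$ and suppose that no $\alpha$ gives a trapped solution. Then $\alpha\mapsto a(T_e)$ is a continuous map from $[-1,1]^k$ to $\R^k$ without zeros. On the boundary of the cube, \eqref{close} gives $T_e=t_0$ and $|a(T_e)-\alpha|_\infty<\frac14$. So the map has Brouwer degree one, which is impossible.

{\bf Step 2}. Uniqueness and continuity. Suppose that $D(z,\alpha)+g$ and $D(z,\alpha')+g'$ both give trapped solutions. By \eqref{close}, $d(t_0)<\eta$. Lemma \ref{l:diff} gives $Q_{t_0}(g'-g+(\alpha'-\alpha)\cdot e)\le0$, and then \eqref{Qe} implies
\begin{equation}\label{lip}
|\alpha'-\alpha|\lesssim\|g'-g\|_2\lesssim\|g'-g\|_\infty.
\end{equation}
In particular $\alpha(z,g)$ is unique. By Step 1 its graph is closed. Its values lie in a compact set, so it is continuous. Hence $\xi(t)$ is continuous in $(z,g)$ for each $t$. The assertions on $\tilde q$ now follow from \eqref{drift} and \eqref{close}.

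{\bf Step 3}. Differentiability. Fix $z$ and $g$, and let $u$ be the corresponding trapped solution. Let $S(t)$ be the solution operator, from time $t_0$ to time $t$, of $w_t+Aw=f'(u)w$. This equation satisfies \eqref{pot}, by Lemma \ref{l:diff} with $\tilde u=u$. So Lemma \ref{l:cone} and \eqref{Qe} give
\begin{equation}\label{fast}
\|S(t)(\alpha'\cdot e)\|_2\gtrsim\Theta(t)^2|\alpha'|\qquad\text{for }\alpha'\in\R^k,\ t\ge t_0.
\end{equation}
Let $g_\nu\ne g'_\nu$ be any two sequences tending to $g$, and put
\[
h_\nu=\frac{g'_\nu-g_\nu}{\|g'_\nu-g_\nu\|_\infty},\qquad\alpha_\nu=\frac{\alpha(z,g'_\nu)-\alpha(z,g_\nu)}{\|g'_\nu-g_\nu\|_\infty}.
\]
By \eqref{lip}, $|\alpha_\nu|\lesssim1$. Let $w_\nu$ be the difference of the two trapped solutions divided by $\|g'_\nu-g_\nu\|_\infty$, so that $w_\nu(t_0)=h_\nu+\alpha_\nu\cdot e$. Fix $t$. Both solutions converge to $u$ uniformly on $\Omega\times[t_0,t]$. Hence $d<\eta$ on $[t_0,t]$ for large $\nu$, and Lemmas \ref{l:diff} and \ref{l:cone} give $\|w_\nu(t)\|_2\lesssim\Theta(t)$. The potential in the equation for $w_\nu$ converges uniformly to $f'(u)$ on $\Omega\times[t_0,t]$. Therefore
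\begin{equation}\label{slow}
\limsup_{\nu\to\infty}\|S(t)(h_\nu+\alpha_\nu\cdot e)\|_2\lesssim\Theta(t),
\end{equation}
with a constant independent of $t$ and of the sequences.

First take $g_\nu=g$ and $g_\nu'=g+h/\nu$, and pass to a subsequence along which $\alpha_\nu$ converges. For every $h\in C_0(\Omega)$ we obtain a vector $\Lambda h\in\R^k$ with
\[
|\Lambda h|\lesssim\|h\|_\infty,\qquad\|S(t)(h+\Lambda h\cdot e)\|_2\lesssim\Theta(t)\|h\|_\infty\quad\text{for all }t\ge t_0.
\]
Since $\Theta(t)\to\infty$, \eqref{fast} shows that $\Lambda h$ is the only vector for which this norm is $O(\Theta(t))$. Hence $\Lambda$ is linear and bounded. For general sequences we compare \eqref{slow} with the last bound for $h=h_\nu$, and \eqref{fast} gives
\[
\limsup_{\nu\to\infty}|\alpha_\nu-\Lambda h_\nu|\lesssim\Theta(t)^{-1}\qquad\text{for all }t\ge t_0.
\]
Thus $\alpha_\nu-\Lambda h_\nu\to0$. In other words, the Lipschitz constant of $\alpha(z,\cdot)-\Lambda$ on a ball about $g$ tends to zero with the radius. As this holds at every $g\in\mathcal B$, the map $\alpha(z,\cdot)$ is Fr\'echet differentiable with continuous derivative.
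\end{proof}

\section{Proof of Theorem \ref{t:main}}

{\bf Step 1}. The form of a trapped solution. Let $u$ be trapped, with limit points $\tilde q$. By \eqref{proj}, \eqref{weight}, \eqref{drift} and (F2),
\begin{equation}\label{final}
\Big|u-\sum_j\big[U_j-\mu_j^mH(\cdot,\tilde q_j)\big]\Big|\lesssim\mu_0^m\Big(\mu_0+\sum_j\jb{y_j}^{-\sigma}\Big)\qquad\text{in }\R^n.
\end{equation}
We replace $\pi(t)$ by a $C^\infty$ function which differs from it by at most $\mu_0(t)^{2m+2}$. By \eqref{dU} this changes the sum on the left by $O(\mu_0^{m+1})$, so \eqref{final} remains true. Dividing by $\sum_j\mu_j^m\asymp\mu_0^m$, we obtain \eqref{form} with $\tilde q$ in place of $q$, and with a bounded function $\varphi$ which tends to zero uniformly away from the $\tilde q_j$. The behavior of $\xi_j$ and $\mu_j$ is given by Proposition \ref{p:trap}. None of these properties is affected when we translate $t_0$ to $0$.

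\medskip
{\bf Step 2}. Smooth positive data. Consider the parameters $\pi_z$ at time $t_0$. All $W_i$ are nonnegative. In $B_{3\delta}(q_j)$ we have $U_j\ge\alpha_{n,s}(5\delta)^{-2m}\mu_j^m$, so $W_j\ge\frac12U_j$ by \eqref{delta} and \eqref{proj}. In the same ball
\[
|D(z,\alpha)-W_{\pi_z}|\lesssim\mu_0^m\jb{y_j}^{-\sigma}\lesssim\mu_0^\sigma U_j,
\]
with constants independent of $t_0$. Since $t_0$ was chosen large, $D(z,\alpha)\ge0$ everywhere, and $D(z,\alpha)\ge c_1$ on the balls $B_{3\delta}(q_j)$, for some $c_1>0$ independent of $(z,\alpha)$.

Take $\psi\in C^\infty(\R^n)$, positive in $\Omega$ and zero outside, and a standard mollifier $\varrho_{\epsilon'}$. Define $g_z$ by
\[
D(z,0)+g_z=\varrho_{\epsilon'}*\big(D(z,0)-\epsilon\big)_++\epsilon\psi.
\]
The family $D(z,0)$ is compact in $C_0(\Omega)$. So if first $\epsilon$ and then $\epsilon'$ are small, then for all $z\in\mathcal Z$ the convolution is supported in $\Omega$, $g_z\in\mathcal B$ and $\|g_z\|_\infty<c_1$. The map $z\mapsto g_z$ is continuous. Each datum $D(z,\alpha)+g_z$ is smooth in $\R^n$ and vanishes outside $\Omega$. It is positive on the balls $B_{3\delta}(q_j)$, and at least $\epsilon\psi>0$ on the rest of $\Omega$.

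\medskip
{\bf Step 3}. The prescribed points. By Proposition \ref{p:graph}, the map
\[
z\mapsto q+z-\tilde q(z,g_z)
\]
is continuous from the closed ball $\mathcal Z$ to itself. By Brouwer's theorem it has a fixed point $z$, and then $\tilde q(z,g_z)=q$. By Steps 1 and 2, the datum
\[
u_0=D(z,\alpha(z,g_z))+g_z
\]
has all the properties in the first part of the theorem.

\medskip
{\bf Step 4}. The manifold. Keep this $z$. The functions $e_1,\dots,e_k$ belong to $X$ and are linearly independent, so $X=X_0\oplus\operatorname{span}\{e_1,\dots,e_k\}$, where $X_0=\{h\in X:(h,e_j)=0\text{ for all }j\}$. Let
\[
\mathcal M=\big\{u_0+h+\big(\alpha(z,g_z+h)-\alpha(z,g_z)\big)\cdot e\ :\ h\in X_0,\ g_z+h\in\mathcal B\big\}.
\]
The space $X$ embeds continuously in $C_0(\Omega)$. By Proposition \ref{p:graph}, $\mathcal M$ is therefore a translate of a $C^1$ graph over an open neighborhood of $0$ in $X_0$. So it is a $C^1$ submanifold of $X$ of codimension $k$, and it contains $u_0$. The point of $\mathcal M$ corresponding to $h$ is $D(z,\alpha(z,g_z+h))+g_z+h$, which gives a trapped solution. By Step 1 this solution has the form \eqref{form}, with the points $\tilde q(z,g_z+h)$. These depend continuously on $h$ and equal $q$ for $h=0$. The theorem is proved.\qed

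\end{document}
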